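# Drag Reduction by Polymers in Stirred Channel Flows: Universal Bounds on the Change of the Empirical Modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by De Angelis *et al.* showed that drag reducing polymers change the energies of the leading Karhunen–Loève modes of channel flow, but hardly change their shapes. We derive both properties from drag reduction itself, for streamwise-invariant flows of Hookean dumbbells in a no-slip, pressure-driven channel. The solution is compared with a Newtonian fluid of equal total viscosity. Both are stirred by the same weak rolls, whose stationary statistics are arbitrary. The main finding is that *whenever the polymers reduce the drag, the correlation coefficient of the two fluctuation fields exceeds 0.918, at every Reynolds number, Deborah number and concentration.* For steady rolls the bound is $2\sqrt2/3$, and it is optimal. These bounds control the matching parameters of the modes. We also prove that drag reduction forces an increase of the fluctuation energy. Both conclusions persist for thin steady rolls of any amplitude, where the flow rate can rise by up to a third. Self-sustained turbulence and finite extensibility are not covered.

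## I. Introduction

Small amounts of polymer can greatly lower turbulent friction. De Angelis, Casciola, L'vov, Piva and Procaccia [1] studied this effect by comparing the empirical, or Karhunen–Loève (KL), modes of a Newtonian and a FENE-P channel flow. At their one set of parameters, 28 of the first 30 viscoelastic modes had an overlap ("matching parameter") above 0.9 with a Newtonian mode. The energies of the leading modes, on the other hand, were much enhanced. They left the invariance unexplained. They also conjectured that drag reduction is accompanied by an enhancement of the energetic modes in every geometry.

Later KL studies [2,3] extended the numerical picture. The theory reviewed in [4] describes the mean profiles through a closure. Rigorous bounds on the dissipation are available for weak viscoelasticity [5]. We know of no result that derives the invariance of the modes, or its connection with drag reduction, from the equations of motion.

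The seven leading modes of both flows in [1] are independent of the streamwise coordinate. It is therefore natural to begin with this class of motions, in which rolls in the cross-section lift up streaks of streamwise velocity. The closest earlier work is that of Hoda, Jovanović and Kumar [6], who obtained the linear response of such flows for the Oldroyd-B fluid. Their amplification was analyzed further in [7,8], and stochastically forced linear models were used to compute drag numerically in [9]. We use the response operator of [6]. What we add is a closed formula for the drag, and inequalities that tie the drag to the shapes and energies of the modes.

Linear response by itself does not give invariance: we will see that the matching parameter can be arbitrarily close to zero. But a large change of shape costs drag. Once the drag is known to be reduced, the shapes are constrained by constants that are independent of all parameters and of the structure of the rolls. This establishes the invariance and the energy enhancement for a class of stirred flows. It is not a proof for the turbulent flow of [1].

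Section II sets up the equations and computes the drag. Section III relates the empirical modes of two correlated fields. Section IV contains the results, and Sect. V discusses their scope.

## II. Equations of Motion and Stirred Flows

### A. The model for Hookean polymers

We take the FENE-P model in the limit of infinite extensibility, which is the Oldroyd-B model:

$$
\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u=-\nabla p+\nu_s\Delta\mathbf u+\frac{\nu_p}{\tau}\nabla\cdot R+G\,\mathbf e_x+\mathbf f,\qquad \nabla\cdot\mathbf u=0,
$$

$$
\partial_tR+\mathbf u\cdot\nabla R-(\nabla\mathbf u)R-R(\nabla\mathbf u)^T=-(R-I)/\tau .
$$

The no-slip walls are at $y=\pm1$, and the flow is periodic in $z$. The pressure gradient $G>0$ and the relaxation time $\tau>0$ are arbitrary, so the Reynolds and Deborah numbers are unrestricted. The stirring force $\mathbf f$ has no $x$ component. We put

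$$
\nu=\nu_s+\nu_p,\qquad \phi=\nu_p/\nu\in(0,1).
$$

As in [1], the Newtonian fluid has the same $G$ and viscosity $\nu$. It corresponds to $\tau=0$. Subscripts V and N distinguish the two fluids.

Let all fields be independent of $x$, and write $\mathbf u=(u,\mathbf v)$ with $\mathbf v=(v,w)$. From now on $\nabla$ acts in the $(y,z)$ plane. Denote by $C$ the cross-plane block of $R$, and set

$$
\tau\mathbf j=(R_{xy},R_{xz}),\qquad L_{ik}=\partial_kv_i,\qquad D=\partial_t+\mathbf v\cdot\nabla .
$$

Then

$$
C+\tau(DC-LC-CL^T)=I, \tag{1}
$$

$$
\mathbf j+\tau(D\mathbf j-L\mathbf j)=C\nabla u, \tag{2}
$$

$$
Du=G+\nu_s\Delta u+\nu_p\nabla\cdot\mathbf j . \tag{3}
$$

The remaining component $R_{xx}$ exerts no force.

### B. Flows with prescribed rolls

We prescribe the same rolls $\mathbf v$ in both fluids. They form a solenoidal random field that vanishes at the walls and is smooth, with uniformly bounded derivatives. The field has zero mean, is stationary in time and is homogeneous in $z$. Nothing else is assumed about its statistics.

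The cross-plane momentum equation defines the force $\mathbf f$ in each fluid. Every solution of (1)–(3) thus gives a solution of the full nonlinear equations. Brackets denote the average over the cross-section and the ensemble, and $\|F\|^2=\langle|F|^2\rangle$.

The stationary solution of (1) is

$$
C=\int_0^\infty e^{-s}F_sF_s^T\,ds, \tag{4}
$$

where $F_s$ is the deformation gradient of the rolls over the preceding time $s\tau$. Since $\det F_s=1$, Minkowski's determinant inequality gives $\det C\ge1$. Hence $C^{-1}$ is bounded whenever $C$ is. This is the case, for example, if $\tau|L|\le1/4$.

All our expansions are controlled by one estimate. Suppose that $C$ is bounded. Let a stationary pair $(u^a,\mathbf j^a)$, with $u^a=0$ at the walls, satisfy (2) and (3) up to residuals $\mathbf r$ and $\nabla\cdot\mathbf r'$. Then

$$
\|\nabla(u-u^a)\|+\|\mathbf j-\mathbf j^a\|\le K\,(\|\mathbf r\|+\|\mathbf r'\|), \tag{5}
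$$

where $K$ depends only on $\nu_s$, $\nu_p$ and the bound on $C$.

To prove this, let $e=u^a-u$ and $\mathbf d=\mathbf j^a-\mathbf j$. Multiply their equations by $e$ and $\nu_pC^{-1}\mathbf d$, and use (1). The terms containing $L$ cancel, as do the two coupling terms. There remains

$$
\frac12\frac d{dt}\int\big(e^2+\nu_p\tau\,\mathbf d\cdot C^{-1}\mathbf d\big)
+\int\Big[\nu_s|\nabla e|^2+\frac{\nu_p}2\big(\mathbf d\cdot C^{-1}\mathbf d+|C^{-1}\mathbf d|^2\big)\Big]
=\int\big(\nu_p\,\mathbf r\cdot C^{-1}\mathbf d-\mathbf r'\cdot\nabla e\big).
$$

The weight $C^{-1}$ is the one suggested by the usual dumbbell free energy. Averaging and applying the Cauchy–Schwarz inequality gives (5).

The same identity shows that the linear system (2), (3) forgets its initial data exponentially. Starting it at $t\to-\infty$ therefore produces a unique stationary solution.

### C. Overview of drag reduction

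Until Sect. IV C we take the rolls to be $\epsilon\mathbf v$ with $\epsilon$ small, and $L$ denotes the gradient of $\mathbf v$. Both fluids have the laminar profile $U=G(1-y^2)/2\nu$. Define

$$
h=\mathbf v\cdot\nabla U,\qquad \mathcal D=1+\tau\partial_t .
$$

**(i) The streaks.** Equation (1) gives $C=I+\epsilon C_1+O(\epsilon^2)$ uniformly, with $C_1=\tau\mathcal D^{-1}(L+L^T)$. For steady rolls the first-order cross-plane stress is therefore Newtonian, and the two stirring forces agree to leading order.

Insert $u=U+\epsilon\theta$ and $\mathbf j=\nabla U+\epsilon\mathbf j_1$ into (2) and (3). At first order,

$$
\mathcal D\mathbf j_1=\nabla\theta+C_1\nabla U-\tau(\mathbf v\cdot\nabla\nabla U-L\nabla U),\qquad
\partial_t\theta+h=\nu_s\Delta\theta+\nu_p\nabla\cdot\mathbf j_1 .
$$

Because $\Delta U$ is constant and $\nabla\cdot\mathbf v=0$, the last bracket in the first equation is solenoidal, and $\nabla\cdot[(L+L^T)\nabla U]=\Delta h$. Hence

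$$
\nabla\cdot(C_1\nabla U)=\tau\mathcal D^{-1}\Delta h,\qquad
\nabla\cdot\mathbf j_1=\mathcal D^{-1}\Delta(\theta+\tau\mathcal D^{-1}h). \tag{6}
$$

Both $\theta$ and $h$ vanish at the walls. We can therefore expand them in Dirichlet eigenfunctions of $-\Delta$, with eigenvalue $\lambda$, and in frequencies $\omega$. Introduce

$$
a=\nu\tau\lambda,\qquad b=\phi a,\qquad c=a-b,\qquad \sigma=i\omega\tau,\qquad W=\omega^2\tau^2 .
$$

Then $\hat\theta=-\tau g\hat h$, where

$$
g_N=\frac1{\sigma+a},\qquad g_V=\frac{(1+\sigma)^2+b}{(1+\sigma)Z},\qquad Z=\sigma^2+(1+c)\sigma+a . \tag{7}
$$

This is the response operator of [6], in diagonal form.

Since $|g_V|\le(1+b)/c$, the field $\theta$ has two square-integrable derivatives. The residuals in (5) are then $O(\epsilon^2)$, and so is the error of the expansion. The velocity fluctuations of the exact flows are $\epsilon\tilde{\mathbf u}+O(\epsilon^2)$, with

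$$
\tilde{\mathbf u}_N=(\theta_N,\mathbf v),\qquad \tilde{\mathbf u}_V=(\theta_V,\mathbf v).
$$

**(ii) The flow rate.** Put $u'=u-U$, $\mathbf j'=\mathbf j-\nabla U$ and $\mathbf P=(C-I)\nabla U$. Multiply (3) by $U$, multiply (2) by $\nabla U$, and contract (1) twice with $\nabla U$. Average, using $\nabla(DU)=\epsilon\nabla h$ and $\langle Uh\rangle=\langle\nabla U\cdot\nabla h\rangle=0$. The three results are

$$
\epsilon\langle hu'\rangle=\nu_s\langle\nabla U\cdot\nabla u'\rangle+\nu_p\langle\nabla U\cdot\mathbf j'\rangle,
$$

$$
\langle\nabla U\cdot\mathbf j'\rangle=\langle\nabla U\cdot\nabla u'\rangle+\langle\mathbf P\cdot\nabla U\rangle+\langle\mathbf P\cdot\nabla u'\rangle+\epsilon\tau\langle\mathbf j'\cdot\nabla h\rangle,
$$

$$
\langle\mathbf P\cdot\nabla U\rangle=2\epsilon\tau\langle\mathbf P\cdot\nabla h\rangle .
$$

Since $\nu\langle\nabla U\cdot\nabla u'\rangle=G\langle u'\rangle$, they combine into the exact identity

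$$
G\langle U-u\rangle=-\epsilon\langle hu'\rangle+\nu_p\big\langle\mathbf P\cdot\nabla u'+\epsilon\tau(2\mathbf P+\mathbf j')\cdot\nabla h\big\rangle . \tag{8}
$$

Every term on the right is a product of two small factors, so the first-order fields suffice. Integrating by parts and using (6), we find that the excess drag is $G\langle U-u\rangle=\epsilon^2\Xi+O(\epsilon^3)$. Here $\Xi$ is the integral of $\tau\Sigma$ against the spectral measure of $h$, with

$$
\Sigma_N=\frac a{a^2+W},\qquad
\Sigma_V=\Big(1-\frac{2b}{1+W}\Big)\operatorname{Re}g_V+\frac{b\,(3+W)}{(1+W)^2}. \tag{9}
$$

We measure drag reduction by

$$
\Pi=\tau(\Xi_N-\Xi_V)=\lim_{\epsilon\to0}\epsilon^{-2}\,\tau G\,\langle u_V-u_N\rangle . \tag{10}
$$

This is the extra pumping power times the relaxation time. The polymers are drag reducing when $\Pi>0$.

**(iii) Steady rolls.** At $\omega=0$, Eqs. (7) and (9) become

$$
\frac{g_V}{g_N}=1+b,\qquad \frac{\Sigma_V}{\Sigma_N}=\Lambda(b)\equiv1-b+\frac{b^2}k,\qquad k=\frac\phi{3-2\phi}<1 . \tag{11}
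$$

Components with $0<b<k$ reduce the drag, so the phenomenon occurs at every concentration. It is an elastic effect, since the Hookean fluid is not shear thinning.

## III. Analysis Using Empirical Modes

The fields $\tilde{\mathbf u}_N$ and $\tilde{\mathbf u}_V$ are driven by the same rolls, so they have a correlation coefficient

$$
\cos\vartheta=\frac{\langle\tilde{\mathbf u}_V\cdot\tilde{\mathbf u}_N\rangle}{\|\tilde{\mathbf u}_V\|\,\|\tilde{\mathbf u}_N\|}.
$$

The corresponding angle between the exact flows differs from $\vartheta$ by $O(\epsilon)$. We now show that $\vartheta$ controls the KL modes. The argument is that of the Araki–Yamagami inequality [10].

Write the KL expansions as

$$
\frac{\tilde{\mathbf u}_N}{\|\tilde{\mathbf u}_N\|}=\sum_m\sqrt{e_m}\,\xi_m\Phi_m,\qquad
\frac{\tilde{\mathbf u}_V}{\|\tilde{\mathbf u}_V\|}=\sum_n\sqrt{e'_n}\,\xi'_n\Phi'_n .
$$

The energy fractions $e_m$ and $e'_n$ each sum to one. The random coefficients in each expansion are orthonormal. Let $A_{mn}$ be the scalar product of $\Phi_m$ and $\Phi'_n$, and $B_{mn}$ that of $\xi_m$ and $\xi'_n$. The matching parameter of [1] is $\max_m|A_{mn}|$.

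The Cauchy–Schwarz inequality gives

$$
\cos^2\vartheta\le\Big(\sum_{m,n}\sqrt{e_me'_n}\,|A_{mn}|^2\Big)\Big(\sum_{m,n}\sqrt{e_me'_n}\,|B_{mn}|^2\Big).
$$

The second factor is at most one, by $2\sqrt{e_me'_n}\le e_m+e'_n$ and Bessel's inequality. Complete both sets of modes to bases by adding modes of zero energy. Then

$$
\sum_{m,n}\sqrt{e_me'_n}\,|A_{mn}|^2\ge\cos^2\vartheta,
\qquad
\sum_{m,n}\big(\sqrt{e_m}-\sqrt{e'_n}\big)^2|A_{mn}|^2\le2\sin^2\vartheta, \tag{12}
$$

the second form being a rearrangement of the first. No spectral gap is assumed. When $\vartheta$ is small, modes can mix only if their energy fractions are close.

For an individual pair $(m,n)$, define the gaps

$$
\delta=\inf_{i\ne m}\big|\sqrt{e_i}-\sqrt{e'_n}\big|,\qquad \delta'=\inf_{i\ne n}\big|\sqrt{e'_i}-\sqrt{e_m}\big| .
$$

Keep only row $m$ and column $n$ of the second sum in (12), omitting their common entry. Each carries weight $1-|A_{mn}|^2$, so

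$$
1-|A_{mn}|^2\le\frac{2\sin^2\vartheta}{\delta^2+\delta'^2}. \tag{13}
$$

If one mode carries all the energy in each flow, this reads $|A_{11}|\ge\cos\vartheta$.

Different spanwise wavenumbers $q$ contribute additively to the energies and to $\Pi$. Equations (12) and (13), and the inequalities of Sects. IV A and B, therefore hold both for the whole field and for each $|q|$ with its own share of $\Pi$. If the ensemble is symmetric about the midplane, the two parity classes can be treated separately too.

## IV. Analysis and Results

### A. Drag reduction makes the modes approximately invariant

Our main result is the following. *For all $G$, $\tau$ and $\phi$, and for arbitrary stationary rolls,*

$$
\Big\|\tilde{\mathbf u}_V-\Big(1+\frac\phi2\Big)\tilde{\mathbf u}_N\Big\|^2\le\frac7{20}\,\phi^2\,\|\tilde{\mathbf u}_N\|^2-2\phi\,\Pi . \tag{14}
$$

*Consequently, if $\Pi\ge0$,*

$$
\sin^2\vartheta\le\frac{7\phi^2}{5(2+\phi)^2}<\frac7{45},\qquad \cos\vartheta>0.918 . \tag{15}
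$$

*For steady rolls with $\Pi\ge0$ the optimal bound is*

$$
\sin\vartheta\le\frac k{2+k}=\frac{\phi}{6-3\phi},\qquad\text{so that}\qquad \cos\vartheta>\frac{2\sqrt2}3 . \tag{16}
$$

For example, the viscosity ratio of [1] is $\phi=1/11$. Then (15) gives $\sin^2\vartheta<0.0027$. By (13), every pair of modes with $\delta,\delta'\ge0.12$ has a matching parameter above 0.9.

The hypothesis concerns only the net drag. Individual components of the rolls may increase the drag and may be strongly distorted.

#### 1. Reduction to an algebraic inequality

Let $\mu$ be the spectral measure of $\theta_N$ in $(\lambda,\omega)$. It is $\tau^2/(a^2+W)$ times that of $h$. Put $\eta=g_V/g_N-1$ and $\chi=1+W$. From (7),

$$
\eta=\frac{b\,(\sigma^2+2\sigma+a)}{(1+\sigma)Z},\qquad
\operatorname{Re}g_V=\frac{\chi(a+cW)+b\,[a-(2+c)W]}{\mathcal N},\qquad \mathcal N=\chi|Z|^2 .
$$

On substitution in (9) one factor of $\chi$ cancels, leaving

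$$
\mathcal N\,\Sigma_V=a\chi^2+b(c^2-3c-2b)\chi+b(2c+b+4bc+b^2+2c^2).
$$

Collecting terms, we obtain

$$
|\eta|^2=\frac{b^2\mathcal Y}{\mathcal N},\qquad
\operatorname{Re}\eta=\frac{b\,\mathcal R}{\mathcal N},\qquad
(a^2+W)\Sigma_V-a=\frac{b\,\mathcal S}{\mathcal N}. \tag{17}
$$

With $X=W-a$, the four polynomials are

$$
\begin{aligned}
\mathcal Y&=X^2+4W,\\
\mathcal N&=(1+W)\,[X^2+(1+c)^2W],\\
\mathcal R&=a^2+(2-a)W+c\,[W^2+(2-a)W],\\
\mathcal S&=a^2X^2+a(1+2a)W-a^3+c\,[(a-1)W^2+a(3-a)W+2a^3]+c^2[W^2+a^2W].
\end{aligned}
$$

In this notation

$$
\tau\Xi_N=\int a\,d\mu,\qquad \Pi=-\int\frac{b\,\mathcal S}{\mathcal N}\,d\mu . \tag{18}
$$

The rolls contribute $\phi^2\|\mathbf v\|^2/4$ to the left side of (14), which is less than their contribution to the right side. For the streaks it suffices to show, at every $(\lambda,\omega)$, that

$$
|\eta-\phi/2|^2\le\frac7{20}\phi^2+2\phi\,\frac{b\,\mathcal S}{\mathcal N}.
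$$

After multiplication by $\mathcal N/\phi^2$ this becomes

$$
\mathcal H\equiv2a\mathcal S+a\mathcal R+\tfrac1{10}\mathcal N-a^2\mathcal Y\ge0 . \tag{19}
$$

#### 2. Proof of the inequality

Write $\mathcal H=H_0+cH_1+c^2H_2$. We show that each coefficient is nonnegative for $a>0$ and $W\ge0$.

For $H_2=2a(W^2+a^2W)+W(1+W)/10$ this is evident. Next,

$$
H_1=\big(2a^2-a+\tfrac15\big)W^2+\big(5a^2-2a^3+2a+\tfrac15\big)W+4a^4 .
$$

For $a\le5/2$ all three coefficients are positive. For $a>5/2$ we have $H_1\ge a^2(W^2-2aW+4a^2)>0$.

For $H_0$, define

$$
\beta=a^2(2a-1)\ge-\tfrac1{27},\qquad \gamma=2a(a^2-a+1).
$$

Dropping nonnegative terms of $\mathcal N/10$ gives

$$
H_0\ge\big(\beta+\tfrac1{10}\big)X^2+(\beta+\gamma)W-a\beta
=\big(\beta+\tfrac1{10}\big)X^2+\beta X+\gamma W .
$$

If $a\le1/2$, each term of the first form is nonnegative, since $\beta\le0$ and $\beta+\gamma=a(4a^2-3a+2)>0$. If $a>1/2$ and $X\ge0$, each term of the second form is nonnegative.

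In the remaining case $\beta>0$ and $X=-a\rho$ with $0<\rho\le1$, so

$$
H_0/a\ge a\big(\beta+\tfrac1{10}\big)\rho^2-\beta\rho+\gamma(1-\rho).
$$

If $a\rho\ge1$, the first term exceeds the second and we are done. Suppose that $a\rho<1$. The elementary bound

$$
a(1-a)(2a-1)\le\frac1{6\sqrt3}<\frac1{10}\qquad(a>1/2)
$$

gives $a(\beta+\frac1{10})\ge\beta$. Therefore $H_0/a\ge(1-\rho)(\gamma-\beta\rho)$. Finally $\beta\rho<a(2a-1)<\gamma$, because $\gamma-a(2a-1)=a(2a^2-4a+3)>0$. This proves (19), and hence (14).

If $\Pi\ge0$, then (14) places $\tilde{\mathbf u}_V$ in a ball centered on the ray through $\tilde{\mathbf u}_N$. The sine of the angle is at most the radius of the ball divided by the distance of its center from the origin. This is (15).

#### 3. Steady rolls and optimality

At $\omega=0$, Eq. (11) gives $\eta=b$ and $\phi\Pi=-\int b^2(b/k-1)\,d\mu$. We use the identity

$$
\Big(b-\frac k2\Big)^2=\frac{k^2}4+b^2\Big(\frac bk-1\Big)-\frac{b\,(b-k)^2}k .
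$$

Drop the last term, integrate, and add the rolls, for which $\eta=0$. This yields

$$
\Big\|\tilde{\mathbf u}_V-\Big(1+\frac k2\Big)\tilde{\mathbf u}_N\Big\|^2\le\frac{k^2}4\|\tilde{\mathbf u}_N\|^2-\phi\,\Pi, \tag{20}
$$

and (16) follows as before. The constant is that of the Kantorovich inequality [11] for a multiplier between $1$ and $1+k$. Here the multiplier $1+b$ is unbounded, and the sign of $\Pi$ takes the place of an upper bound on it.

To see that (16) is optimal, take $v=y^{-1}\sin(\pi y)\cos qz$ with a random shift in $z$, and determine $w$ from incompressibility. Then $h$ is a single Dirichlet eigenfunction. Cutting $v$ off in thin wall layers enforces no slip. It changes $h$ in $H^1$, and $\mathbf v$ in $L^2$, by arbitrarily little, and these norms control all the quantities involved.

Choose $\tau$ to obtain any desired $b$. Then choose $G$ so that the streak carries the fraction $1/(2+b)$ of the Newtonian fluctuation energy. There is one KL mode at this wavenumber, and its matching parameter is

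$$
\cos\vartheta=\frac{2\sqrt{1+b}}{2+b}.
$$

As $b\uparrow k$ the drag is reduced and equality in (16) is approached. As $b\to\infty$ the drag is increased and the matching parameter tends to zero. *The hypothesis of drag reduction cannot be dropped.*

### B. The energy increases and the ordering changes

The second result establishes, in the present setting, the enhancement anticipated in [1]. *For arbitrary stationary rolls,*

$$
\|\tilde{\mathbf u}_V\|^2-\|\tilde{\mathbf u}_N\|^2\ge\|\tilde{\mathbf u}_V-\tilde{\mathbf u}_N\|^2+\Pi . \tag{21}
$$

Thus every spanwise wavenumber that contributes to drag reduction gains energy.

Inequality (21) says that $2\int\operatorname{Re}\eta\,d\mu\ge\Pi$. By (17) and (18) it follows from $2\mathcal R+\mathcal S\ge0$, which we again check in powers of $c$. The coefficient of $c^2$ is nonnegative. The coefficient of $c$ is

$$
(a+1)W^2+(4+a-a^2)W+2a^3\ge a(W^2-aW+2a^2)\ge0 .
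$$

The remaining term is

$$
a^2(X+1)^2+a^3+4W-aX .
$$

It is positive for $X\le0$. For $X>0$ it exceeds $(4a^2-a+4)X>0$. This proves (21).

For steady rolls the statement holds mode by mode. We have $\tilde{\mathbf u}_V=M\tilde{\mathbf u}_N$, where $M=1-\nu_p\tau\Delta$ on the streaks and $M=1$ on the rolls. Let $\mathsf K$ be the Newtonian covariance. The viscoelastic covariance $M\mathsf KM$ has the same nonzero eigenvalues as $\mathsf K^{1/2}M^2\mathsf K^{1/2}\ge\mathsf K$. By the min–max principle, *no KL energy decreases*. Under drag reduction, (20) limits the total gain to a factor $(1+k)^2<4$.

The gain $(1+b)^2$ of a streak depends on its wavenumber. Two drag reducing modes with different $q$ and nearly equal energies can therefore exchange places in the ordering while keeping their shapes.

There is also a limit to the drag reduction obtainable with equal weak rolls:

$$
\Xi_V\ge(1-\phi/4)\,\Xi_N . \tag{22}
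$$

By (18) it is enough to show that $4\mathcal S+\mathcal N\ge0$. Since $\mathcal N\ge X^2+(1+2c)W^2$,

$$
4\mathcal S+\mathcal N\ge\big[(4a^2+1)X^2+8a^2W-4a^3\big]+[1+c(4a-2)]W^2+4c\,[a(3-a)W+2a^3].
$$

The first bracket is at least $4a(X^2+2aW-a^2)=4aW^2$. For $a\le3$ the other terms are nonnegative, because $0<c<a$ implies $c(2-4a)\le1/4$. For $a>3$ their sum is at least $2ac(W^2-2aW+4a^2)\ge0$.

Sections IV A and B used only the constancy of $\Delta U$ and the Dirichlet expansion. Inequalities (14)–(16) and (20)–(22) therefore hold also in a pipe, or in any straight duct with a smooth cross-section.

### C. Rolls of finite amplitude

So far the change in flow rate has been of order $\epsilon^2$. We now show that the same phenomena occur when it is finite. Take steady rolls

$$
v=\nu q\,\alpha(y)\cos\psi,\qquad w=-\nu\,\alpha'(y)\sin\psi,\qquad \psi=qz,
$$

with a random shift in $z$. The nonzero profile $\alpha$ is smooth and even, vanishes near the walls, and has *arbitrary amplitude*. Let $q\to\infty$ with $a=\nu\tau q^2$ fixed, and put $b=\phi a$. The calculation is a multiple-scale expansion of the kind applied to viscoelastic Kolmogorov flow in [12], with the error controlled by (5).

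*The mean and the fluctuating part of the exact streamwise velocity are*

$$
\bar U(y)+O(q^{-1})\qquad\text{and}\qquad-q^{-1}(1+b)\,\alpha\,\bar U'\cos\psi+O(q^{-2}), \tag{23}
$$

*where $\bar U(\pm1)=0$ and*

$$
\nu\Big[1+\tfrac12\Lambda(b)\,\alpha^2\Big]\bar U'=-Gy . \tag{24}
$$

The errors are measured in $L^2$ and are proportional to $G$. The Newtonian flow is the case $b=0$.

To prove this we first find $C$. In the variables $(y,\psi)$ the rolls are $\nu q$ times a fixed smooth field. A time $s\tau$ corresponds to a time $as/q$ for that field. Expand its deformation gradient to first order in this time. Returning to $(y,z)$ multiplies the $yz$ entry by $q$ and the $zy$ entry by $1/q$. With $\Gamma=\tau\partial_zv=-a\alpha\sin\psi$, we get

$$
F_s=I+s\,\Gamma\,\mathbf e_y\mathbf e_z^T+O\big(q^{-1}(1+s)^2e^{Ks/q}\big).
$$

By (4), $C$ is bounded uniformly in large $q$. Up to $O(q^{-1})$ its entries are $C_{yy}=1+2\Gamma^2$, $C_{yz}=\Gamma$ and $C_{zz}=1$.

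Now choose

$$
u^a=\bar U+q^{-1}u_1(y)\cos\psi,\qquad
j_z^a=\Gamma\bar U'-u_1\sin\psi,\qquad
j_y^a=(1+3\Gamma^2)\bar U'-2\Gamma u_1\sin\psi .
$$

On smooth functions of $(y,\psi)$ the operator $\tau D$ is $O(q^{-1})$. So are all entries of $\tau L$ except $\Gamma$. Hence (2) is satisfied up to $O(q^{-1})$.

In (3), the terms of order $q$ cancel if $u_1=-(1+b)\alpha\bar U'$. The $\psi$ average of the terms of order one vanishes if

$$
\nu_s\bar U'+\nu_p\Big[\Big(1+\tfrac32a^2\alpha^2\Big)\bar U'+a\alpha u_1\Big]-\tfrac12\nu\alpha u_1=-Gy .
$$

On substituting $u_1$, this is (24). The remaining terms are bounded and have zero average in $\psi$, so they form the $z$ derivative of a quantity of order $q^{-1}$.

Estimate (5) now gives $\|\nabla(u-u^a)\|=O(q^{-1})$. By uniqueness $u$ has period $2\pi/q$ in $z$. Poincaré's inequality in $z$ supplies the extra factor $q^{-1}$ for the fluctuating part, which proves (23).

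By (24), the limiting flow rate exceeds the Newtonian one exactly when $\Lambda<1$, that is, when $0<b<k$. The viscoelastic streak is the Newtonian streak multiplied by

$$
\mathcal M(y)=(1+b)\,\frac{2+\alpha^2}{2+\Lambda\alpha^2}.
$$

Under drag reduction,

$$
1<\mathcal M\le\frac{1+b}{1-b+b^2}\le\kappa\equiv1+\frac2{\sqrt3}.
$$

The multiplier on the rolls is one. A multiplier with values in $[1,\kappa]$ satisfies $|\mathcal M-\frac{1+\kappa}2|\le\frac{\kappa-1}2$. The ball argument of Sect. IV A then gives a matching parameter of at least $2\sqrt\kappa/(1+\kappa)>0.93$.

*For sufficiently thin rolls of any amplitude, drag reduction thus implies a more energetic mode with matching parameter above 0.93, at every Reynolds number.*

Suppose that $\alpha$ equals a constant $\alpha_0$ outside wall layers, whose thickness is sent to zero after $q\to\infty$. Then the two streak profiles have exactly the same shape. The flow rate rises by the factor $(2+\alpha_0^2)/(2+\Lambda\alpha_0^2)$, and the streak amplitude by $1+b$ times this factor. For $b=1/2$, $\phi\to1$ and large $\alpha_0$, the flow rate rises by one third and the streak energy by a factor of four.

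## V. Conclusions

In [1], drag reduction, invariant shapes and enhanced energies were three separate observations at one set of parameters. For the flows considered here, the first implies the other two. With weak rolls this holds for every stationary roll field, every Reynolds and Deborah number, every concentration and every smooth duct. The reason is contained in (14): a change of shape beyond a fixed allowance must be paid for with extra drag. The steady constant is optimal; we do not claim this for the time-dependent one.

These results fall short of a theory of the turbulent flow in [1] in three ways.

First, the rolls are maintained by a force and are the same in both fluids. For weak steady rolls the forces also agree to leading order, but for time-dependent rolls they differ. The admissible size of $\epsilon$ depends on the parameters, and we have not studied stability to $x$-dependent disturbances.

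Second, the springs are Hookean, so the shear thinning of the FENE-P model is absent.

Third, the effect is small in a dilute solution. At $\phi=1/11$, Eq. (22) limits the saving to 2.3% of the excess drag, whereas the flow rate in [1] rose by 24%. The steady gain $(1+b)^2$ also favors small scales, whereas the turbulent spectrum tilts toward large ones. Equal weak rolls therefore cannot account for the size of the observed drag reduction.

Part of the missing physics can already be accommodated. By linearity, weakening the rolls by a constant factor at each $q$ changes the energies and the drag but leaves every mode shape intact. The bounds on the shapes then survive, provided $\Pi$ is evaluated at equal roll amplitudes. The next step is to determine how strongly stretched polymers change the shape of the rolls themselves.
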